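\documentclass[oneside,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=0.8cm}

\newcommand{\defit}[1]{\textsf{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mult}{e}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bN}{\mathbb N}
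\newcommand{\bZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\agg}{\mathbf A}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sL}{\mathsf L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Lattices over one-dimensional rings]{Lattices over one-dimensional rings and the transfer Krull property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a reduced noetherian ring of dimension one, and let $T(R)$ be the monoid of its finitely generated torsion-free modules. Baeth and Smertnig proved that $T(R)$ is transfer Krull of finite type if $R$ is a Bass ring. Without any hypothesis on the integral closure or the representation type, we show that $T(R)$ is transfer Krull if and only if only finitely many maximal ideals have multiplicity at least three. We also characterize when $T(R)$ is transfer Krull of finite type and when it is half-factorial. For Bass rings we determine the elasticity of $T(R)$ exactly.
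\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a (commutative) reduced noetherian ring of Krull dimension one. Such rings include coordinate rings of affine curves, orders in number fields, and integral group rings of finite abelian groups. An \defit{$R$-lattice} is a finitely generated torsion-free $R$-module. The isomorphism classes of lattices form a monoid $T(R)$ under the direct sum, and factorizations in $T(R)$ are decompositions into indecomposable lattices. A product of rings gives a product of monoids, so we assume throughout that $\Spec(R)$ is connected.

Levy and Odenthal \cite{LOa} determined when $T(R)$ is factorial. If $R$ is local, then $T(R)$ is a Krull monoid \cite{Wi}, whose arithmetic was studied in \cite{FHKW,BL,BG}. In general $T(R)$ is not cancellative, and one asks instead for a transfer homomorphism to a Krull monoid. Baeth and Smertnig \cite[Theorem 1.1]{BS} found one for \defit{Bass rings}, that is, when the integral closure is module-finite and all ideals are $2$-generated. Its target is the finitely generated monoid $\agg(\cG_R)$ of agglomerations on a graph $\cG_R$, so that $T(R)$ is transfer Krull of finite type. Their proof uses the classification of lattices over Bass rings by Levy and Wiegand \cite{LeW}. Here we determine for which rings these conclusions hold.

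Let $V$ be the set of minimal primes of $R$. For a maximal ideal $\m$, let $V_\m$ be the set of minimal primes contained in $\m$, and let $\mult(\m)$ be the multiplicity of $R_\m$. We call $\m$ \defit{special} if $|V_\m|\ge2$ or $\mult(\m)\ge3$, and write $S$ for the set of special ideals. The minimal primes of the completion $\widehat R_\m$ are the \defit{branches} at $\m$. They form a set $B_\m$, and contraction gives a surjection $\pi\colon B_\m\to V_\m$. Let $\Omega_\m\subseteq\bN_0^{B_\m}$ be the set of ranks of indecomposable $\widehat R_\m$-lattices (see Section~\ref{s:background}). If $S$ is finite, we put
\[
\agg(R)=\Big\{(r,(x_\m))\in\bN_0^V\times\prod_{\m\in S}\bN_0^{(\Omega_\m)} :
\sum_{\omega\in\Omega_\m}x_\m(\omega)\,\omega_\beta=r_{\pi(\beta)}\text{ for all }\m\in S,\ \beta\in B_\m\Big\}.
\]

\begin{theorem}\label{t:main}
The monoid $T(R)$ is transfer Krull if and only if only finitely many maximal ideals of $R$ have multiplicity at least $3$. In this case there is a transfer homomorphism from $T(R)$ to the Krull monoid $\agg(R)$. If all multiplicities are at most $2$, then $\agg(R)\cong\agg(\cG_R)$.
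\end{theorem}

The last assertion contains the theorem of Baeth and Smertnig. The criterion holds whenever the integral closure is module-finite. It can fail even if every $R_\m$ has finite representation type, and the theorem does not extend to dimension two (Example~\ref{e:sharp}).

Finite type is a more delicate matter. The \defit{incidence graph} $\cI_R$ is the connected bipartite graph on $V\sqcup S$ in which $\p$ is adjacent to $\m$ if $\p\subseteq\m$. We call $\m$ \defit{bounded} if the ranks of the indecomposable $R_\m$-lattices are bounded, and \defit{thin at} $\p\in V_\m$ if all of them have rank at most $1$ at $\p$. We say that $R$ is \defit{rooted at} $\m_0\in S$ if $\cI_R$ is a finite tree and every other special ideal is thin at its neighbor on the path to $\m_0$. Finally, the \defit{imbalance} of $\m$ is
\[
\delta(\m)=\sup_{\omega\in\Omega_\m}\ \sum_{\beta\in B_\m}\big(\max\{\omega_{\beta'}:\pi(\beta')=\pi(\beta)\}-\omega_\beta\big)\in\bN_0\cup\{\infty\}.
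\]

\begin{theorem}\label{t:finite}
\leavevmode
\begin{enumerate}
\item The monoid $T(R)$ is transfer Krull of finite type if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ is finite and the ranks of the indecomposable $R$-lattices are bounded, or
\item $R$ is rooted at some $\m\in S$ with $\delta(\m)<\infty$.
\end{enumerate}
\item The monoid $T(R)$ is half-factorial if and only if $S=\emptyset$ or $R$ is rooted at some $\m\in S$ with $\delta(\m)\le1$.
\item We have $\delta(\m)=0$ if and only if $\pi\colon B_\m\to V_\m$ is injective. If $\pi$ is not injective and $\mult(\m)\ge5$, then $\delta(\m)=\infty$.
\end{enumerate}
\end{theorem}

If the integral closure is module-finite, then (a) says that all $R_\m$ satisfy the Drozd--Roiter conditions, recalled in Section~\ref{s:background}. Alternative (b) includes rings with indecomposable lattices of unbounded rank for which $T(R)$ is not half-factorial (Example~\ref{e:axes}). In multiplicities $3$ and $4$ we do not obtain a purely ring-theoretic test for $\delta(\m)<\infty$; see Remark~\ref{r:open}.

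\begin{corollary}\label{c:main}
\leavevmode
\begin{enumerate}
\item A domain $R$ is rooted at $\m$ if and only if $\m$ is its only maximal ideal of multiplicity at least $3$.
\item Let $G$ be a finite abelian group. Then $T(\bZ[G])$ is transfer Krull. It is of finite type if and only if $G$ is a $p$-group or is cyclic of cube-free order. It is half-factorial if and only if $G$ is a $p$-group.
\end{enumerate}
\end{corollary}

A condition similar to that in (1), namely that all but at most one localization have $2$-generated ideals, occurs in the work of \'Alvarez, Herbera, and P\v{r}\'ihoda \cite{AHP} on summands of infinite direct sums of lattices.

Our last result concerns the case treated in \cite{BS}, where the elasticity was bounded in general and computed for special graphs. Let $\cP\subseteq\mathbb R^E$ be the convex hull of the indicator vectors of the spanning trees of $\cG_R=(V,E)$. For $x\in\mathbb R^E$, let $w(x)=\max_{y\in\cP}\la x,y\ra$ be the largest $x$-weight of a spanning tree.

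\begin{theorem}\label{t:elasticity}
Suppose that all multiplicities of $R$ are at most $2$, and let $n=|V|$. Then
\[
\rho(T(R))=n-\min_{x\in\cP}w(x)\qquad\text{and}\qquad
\rho_k(T(R))=kn-\min w(\cT_1+\dots+\cT_k)\quad(k\ge2),
\]
where the $\cT_i$ run through the indicator vectors of spanning trees. If $E\ne\emptyset$, then
\[
\rho(T(R))\le n-\frac{(n-1)^2}{|E|},
\]
with equality if and only if $\cP$ contains a constant vector.
\end{theorem}

Section~\ref{s:background} fixes notation. In Section~\ref{s:modules} we study the local rings by means of linkage and construct a transfer homomorphism from $T(R)$ to a cancellative monoid $H$. Section~\ref{s:arithmetic} treats the arithmetic of $H$ and of graph agglomerations. In Section~\ref{s:proofs} we deduce the results above and give examples.

\section{Background and Notation}\label{s:background}

\subsection*{Monoids and transfer homomorphisms}
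Monoids are commutative, written additively, and have no nonzero units. We write $\sL(a)$ for the set of lengths of factorizations of $a$ into atoms, and put $\rho_k=\sup\{\sup\sL(a):k\in\sL(a)\}$. The \defit{elasticity} is $\rho=\sup_k\rho_k/k$, and \defit{half-factorial} means $\rho=1$.

A \defit{transfer homomorphism} is a surjective homomorphism $\theta$ with $\theta^{-1}(0)=\{0\}$ such that every decomposition $\theta(a)=s+t$ is the image of a decomposition of $a$. It satisfies $\sL(a)=\sL(\theta(a))$; in particular, $a$ is an atom if and only if $\theta(a)$ is. We regard a \defit{Krull monoid} as a submonoid of a free monoid $\bN_0^{(I)}$ in which $a$ is a summand of $b$ if and only if $a\le b$ coordinatewise. A monoid is \defit{transfer Krull} if it has a transfer homomorphism to a Krull monoid, and \defit{of finite type} if the latter can be taken finitely generated. Finite type implies $\rho<\infty$. The zero-sum sequences over a subset $G_0$ of an abelian group form a Krull monoid $\mathcal B(G_0)$, which is finitely generated if $G_0$ is finite. See \cite{GH} for these facts.

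\subsection*{Lattices over local rings}
Let $A$ be a one-dimensional Cohen--Macaulay local ring. Since completions need not be reduced, an \defit{$A$-lattice} is a finitely generated torsion-free module that is free at each minimal prime. Its \defit{rank} is the vector of these free ranks. Lattices embed in free modules. We write $\mu$ for the minimal number of generators. Completion reflects isomorphisms, and the Krull--Remak--Schmidt theorem holds over complete rings \cite[Chapter 1]{LWb}. We also use the following results, quoted from \cite[Theorem 2.1, Lemma 2.6, Theorems 2.5 and 0.1]{LWa}.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=1.1cm]
\item If $\mult(A)\le2$, then every lattice is a direct sum of ideals (Bass, Rush).
\item There is a module-finite birational extension $C$ of $A$ with $\mu(C)=\mult(A)$.
\item If $\mult(A)\ge4$, then there are indecomposable lattices of every constant rank. If $\widehat A$ is reduced, then the ranks of indecomposable lattices are bounded if and only if the \defit{Drozd--Roiter conditions} hold: $\mult(A)\le3$ and $(\n\overline A+A)/A$ is cyclic, where $\n$ is the maximal ideal and $\overline A$ the integral closure.
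\end{enumerate}

\subsection*{Graphs}
If all multiplicities of $R$ are at most $2$, then each special ideal contains exactly two minimal primes. The graph $\cG_R$ then has vertex set $V$ and edge set $E=S$, and may have multiple edges. An \defit{agglomeration} on a graph $\cG=(V,E)$ is a map $a\colon V\sqcup E\to\bN_0$ whose value on each edge is at most its values on the two ends. Agglomerations form a monoid $\agg(\cG)$. Its atoms are the indicators of the non-null connected subgraphs \cite[Proposition 4.5]{BS}.

\section{Module theory}\label{s:modules}

The operator in the first lemma is horizontal linkage, due to Martsinkovsky and Strooker \cite{MS}. It takes the place of the syzygy, which is used in a similar way over Gorenstein rings in \cite[Section 1]{LWa}.

\begin{lemma}\label{l:link}
Let $(A,\n)$ be a one-dimensional Cohen--Macaulay local ring and let $X$ be an indecomposable non-free $A$-lattice. Then there is an indecomposable lattice $\lambda X$ with
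\[
\rank X+\rank\lambda X=(\mu(X),\dots,\mu(X)).
\]
\end{lemma}

\begin{proof}
For any lattice $X$, take a minimal free cover $F\to X$ with kernel $Z$, and put $\lambda X=F^*/X^*$, where $(-)^*=\Hom(-,A)$. This module embeds in $Z^*$. The cover splits at each minimal prime, so $\lambda X$ is a lattice of the stated rank. Clearly $\lambda$ commutes with direct sums.

Suppose that $X\neq0$ has no nonzero free summand. Then $X^*\subseteq\n F^*$, so $F^*\to\lambda X$ is a minimal cover and $\lambda X\ne0$. Since $X\to X^{**}$ is injective, $(\lambda X)^*=Z\subseteq\n F$. Hence $\lambda X$ has no nonzero free summand, and $\lambda\lambda X\cong X$. A non-trivial decomposition of $\lambda X$ would therefore give one of $X$.
\end{proof}

\begin{corollary}\label{c:link}
Let $\m$ be a maximal ideal of $R$ and let $\p\in V_\m$.
\begin{enumerate}
\item If $\m$ is unbounded, then $\rank_\p$ is unbounded on the indecomposable $R_\m$-lattices.
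\item If $\m$ is thin at $\p$, then each indecomposable $R_\m$-lattice of rank $0$ at $\p$ is cyclic.
\item If $V_\m=\{\p\}$, then $\m$ is thin at $\p$ if and only if $\mult(\m)\le2$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\rank_\p\le c$ on the indecomposable lattices, then each of them satisfies $\mu(X)\le c+\rank_\p X\le2c$ by Lemma~\ref{l:link}. This gives (1) and (2). In (3), thinness forces all ideals to be $2$-generated, so that $\mult(\m)\le2$. The converse is (F1).
\end{proof}

An $\widehat R_\m$-lattice is \defit{extended} if it is the completion of an $R_\m$-lattice. Part (1) of the next lemma is due to Levy and Odenthal \cite[Theorem 6.2]{LOb}.

\begin{lemma}\label{l:ext}
Let $\m$ be a maximal ideal of $R$.
\begin{enumerate}
\item An $\widehat R_\m$-lattice is extended if and only if its rank is constant on the fibers of $\pi$.
\item Every nonzero vector in $\{0,1\}^{B_\m}$ belongs to $\Omega_\m$.
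\item A nonzero cyclic $R_\m$-lattice $C$ occurs equally often in all decompositions of a given $R_\m$-lattice into indecomposables.
\item If $\m$ is bounded, then $\Omega_\m$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Necessity is clear. Let $Y$ have rank $r\circ\pi$ and put $F=\bigoplus_{\p\in V_\m}(R_\m/\p R_\m)^{r_\p}$. Then $Y$ and $\widehat F$ are isomorphic over the total quotient ring, so $Y$ embeds in $\widehat F$ with cokernel of finite length. The kernel of $F\to\widehat F/Y$ has completion $Y$.

(2) Take the image of $\widehat R_\m$ in the product of its localizations at the chosen branches.

(3) The lattice $\widehat C$ is cyclic, hence indecomposable. If it is a summand of $\widehat X$ with $X$ indecomposable, then the complement is extended by (1), so $X\cong C$. Thus the number in question is the multiplicity of $\widehat C$ in the completion.

(4) If $Y$ is indecomposable and not free, then $Y\oplus\lambda Y$ is extended. Hence $Y$ is a summand of $\widehat X$ for some indecomposable $X$.
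\end{proof}

The description of $T(R_\m)$ by zero-sum sequences in the next proof is standard; see \cite{FHKW,BG}. Linkage adds the fact that the set $G_0$ is symmetric.

\begin{proposition}\label{p:local}
We have $\rho(T(R_\m))\ge(1+\delta(\m))/2$. The monoid $T(R_\m)$ is transfer Krull of finite type if and only if $\delta(\m)<\infty$, and half-factorial if and only if $\delta(\m)\le1$. Moreover $\delta(\m)\ge|B_\m|-|V_\m|$.
\end{proposition}

\begin{proof}
Let $G$ be the quotient of $\bZ^{B_\m}$ by the vectors that are constant on the fibers of $\pi$, and let $G_0$ be the image of $\Omega_\m$. Send a lattice $X$ to the sequence of classes of the ranks of the indecomposable summands of $\widehat X$. By Lemma~\ref{l:ext}(1), this is a transfer homomorphism $T(R_\m)\to\mathcal B(G_0)$. Lemma~\ref{l:link} shows that $G_0=-G_0$.

For $\omega\in\Omega_\m$, put $c_\beta=\max\{\omega_{\beta'}:\pi(\beta')=\pi(\beta)\}-\omega_\beta$. Let $U$ be the sequence consisting of the class of $\omega$ and, for each $\beta$, of $c_\beta$ copies of the class of the $\beta$-th unit vector. It is a zero-sum sequence over $G_0$. Since $c$ vanishes somewhere on each fiber, no non-empty selection of these unit vectors has sum zero in $G$. Hence $U$ is an atom. If $c\ne0$, then the concatenation of $U$ and $-U$ has factorizations of lengths $2$ and $1+\sum c_\beta$. This proves the first assertion and both ``only if'' statements.

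The class of $\omega$ is that of $-c$, so $G_0$ is finite if $\delta(\m)<\infty$. Taking for $\omega$ a $0$-$1$ vector with exactly one $1$ in each fiber gives $\delta(\m)\ge|B_\m|-|V_\m|=\rank G$. So if $\delta(\m)\le1$, then either $G=0$, or $G=\bZ$ and $G_0\subseteq\{0,\pm1\}$. In both cases $\mathcal B(G_0)$ is free.
\end{proof}

Crabbe and Saccon \cite{CS} constructed indecomposable lattices of many non-constant ranks when a single branch has infinite representation type. We need such lattices without this hypothesis. To find them we adapt Kac's dimension count for the fundamental region of a quiver \cite{Ka}.

\begin{proposition}\label{p:five}
Let $\mult(\m)\ge5$. For all large $n$, every vector $r\in\{10n,11n\}^{B_\m}$ belongs to $\Omega_\m$.
\end{proposition}

\begin{proof}
Write $(A,\n,k)$ for $\widehat R_\m$. For each branch $\beta$, apply (F2) to the image of $A$ in $A_\beta$. We obtain a module-finite local $A$-algebra $C_\beta\subseteq A_\beta$ such that the dimensions $e_\beta$ of the $k$-algebras $\overline C_\beta=C_\beta/\n C_\beta$ add up to $\mult(\m)$. For $\alpha=(d,r)\in\bN_0\times\bN_0^{B_\m}$, put
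\[
W_r=\bigoplus_\beta\overline C_\beta^{\,r_\beta},\qquad
X_\alpha=\Hom_k(k^d,W_r),\qquad
G_\alpha=\GL_d(k)\times\prod_\beta\GL_{r_\beta}(\overline C_\beta).
\]
Then $G_\alpha$ acts on $X_\alpha$, and $q(\alpha)\coloneqq\dim G_\alpha-\dim X_\alpha=d^2+\sum e_\beta r_\beta^2-d\sum e_\beta r_\beta$.

Take $r$ as in the statement and $d=24n$. Suppose that the image of $f\in X_\alpha$ generates $W_r$ over $C=\prod C_\beta$, and let $M_f$ be the preimage of $f(k^d)$ in $L=\bigoplus C_\beta^{r_\beta}$. This is a lattice of rank $r$ with $CM_f=L$. A non-trivial idempotent endomorphism of $M_f$ extends to a $C$-linear one of $L$. So if $M_f$ decomposes, then $f$ lies in $G_\alpha(X_{\alpha'}\times X_{\alpha''})$ for some splitting $\alpha=\alpha'+\alpha''$ with $\alpha',\alpha''\ne0$. It suffices to find a generating $f$ outside all these sets.

The action map $G_\alpha\times X_{\alpha'}\times X_{\alpha''}\to X_\alpha$ is constant on the orbits of a free action of $G_{\alpha'}\times G_{\alpha''}$. Its image therefore has codimension at least $c=q(\alpha')+q(\alpha'')-q(\alpha)$. Expanding gives
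\[
c=\frac{d'd''}{d}\Big(\sum_\beta e_\beta r_\beta-2d\Big)
+\sum_\beta e_\beta\frac{r_\beta'r_\beta''}{r_\beta}(d-2r_\beta)
+d\sum_\beta e_\beta r_\beta\Big(\frac{d'}d-\frac{r'_\beta}{r_\beta}\Big)^2 .
\]
Both $\sum e_\beta r_\beta-2d$ and $d-2r_\beta$ are at least $2n$. If one of the ratios $d'/d$, $r'_\beta/r_\beta$ lies strictly between $0$ and $1$, then one of the first two terms is at least $n$. Otherwise both values $0$ and $1$ occur among the ratios, and the third term is at least $n$. Thus $c\ge n$.

The generating maps form a non-empty Zariski-open set, since $d\ge r_\beta$. This finishes the proof if $k$ is infinite. Let $k$ be finite. Each general linear group above has at least $\frac14|k|^{\dim}$ elements. So each splitting accounts for a proportion $O(|k|^{-n})$ of $X_\alpha$, and the number of splittings is polynomial in $n$. A non-generating $f$ maps, for some $\beta$, into a hyperplane of $k_\beta^{r_\beta}$, where $k_\beta$ is the residue field of $C_\beta$. Such maps form a proportion at most $\sum_\beta|k_\beta|^{r_\beta-d}$. The total tends to $0$ as $n\to\infty$.
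\end{proof}

\subsection{A transfer homomorphism}
We do not assume yet that $S$ is finite. Let $H$ be the monoid of all families
\[
b=(r,(b_\m)_{\m\in S}),\qquad r\in\bN_0^V,\quad b_\m\in T(R_\m),\quad\rank b_\m=r|_{V_\m},
\]
in which all but finitely many $b_\m$ are free. We write $r=\rank b$. A lattice is free at all but finitely many maximal ideals, so we have a homomorphism
\[
\gamma\colon T(R)\to H,\qquad[M]\mapsto(\rank M,([M_\m])_{\m\in S}).
\]
Lifting local decompositions to global ones goes back to Roiter and Jacobinski \cite{Ja}, and direct-summand theorems without finite normalization are due to Guralnick and Levy \cite{GL}. We give a direct proof of the version needed here.

\begin{proposition}\label{p:gamma}
The map $\gamma$ is a transfer homomorphism. Every element of $H$ is the image of a lattice that is free at all maximal ideals outside $S$.
\end{proposition}

\begin{proof}
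Let $b\in H$ have rank $r$, and put $F=\bigoplus(R/\p)^{r_\p}$. For each of the finitely many $\m\in S$ with $b_\m\ne[F_\m]$, represent $b_\m$ by a submodule $X(\m)\subseteq F_\m$ of finite colength. The kernel of $F\to\bigoplus_\m F_\m/X(\m)$ has image $b$ and is free outside $S$. Clearly $\gamma^{-1}(0)=\{0\}$.

Now let $\gamma([M])=a+b$. Let $K$ be the total quotient ring of $R$, and put $\Lambda=\End_R(M)\subseteq Q=\End_K(K\otimes M)$. The ring $Q$ is a product of matrix rings over fields, indexed by $V$. For each maximal ideal $\m$ there is an idempotent $\varepsilon(\m)\in\Lambda_\m$ of rank $(\rank a)|_{V_\m}$ whose image and kernel, for $\m\in S$, represent $a_\m$ and $b_\m$. For $\m\notin S$ this follows from (F1). Fix an idempotent $\varepsilon\in Q$ of the same rank as $a$. Outside a finite set $\Sigma$ of maximal ideals, $\varepsilon$ lies in $\Lambda_\m$ and all the lattices involved are free. There we take $\varepsilon(\m)=\varepsilon$.

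Idempotent matrices of equal rank over a field are conjugate by a matrix of determinant $1$, hence by a product of elementary matrices. So for $\ft\in\Sigma$ we have $\varepsilon(\ft)=g_\ft\varepsilon g_\ft^{-1}$ in $Q_\ft$, where $g_\ft=\prod_i(1+x_{\ft,i})$ with $x_{\ft,i}\in Q$ and $x_{\ft,i}^2=0$. With central indeterminates $z=(z_\ft)_{\ft\in\Sigma}$, put
\[
g(z)=\prod_{\ft\in\Sigma}\prod_i(1+z_\ft x_{\ft,i})\in Q[z]^\times .
\]
Its value is $1$ at the origin and $g_\ft$ at the $\ft$-th unit vector. Choose a nonzerodivisor $d\in R$ that multiplies all coefficients of the polynomials $g(z)^{\pm1}$ and $(g(z)g_\ft^{-1})^{\pm1}$ into $\Lambda$. Since $R/dR$ is artinian, there are $c_\ft\in R$ with $c_\ft\in1+dR_\ft$ and $c_\ft\in dR_\m$ for all $\m\ne\ft$. Then $g=g(c)$ satisfies $g\in\Lambda_\m^\times$ for $\m\notin\Sigma$, and $gg_\ft^{-1}\in\Lambda_\ft^\times$ for $\ft\in\Sigma$.

Consequently $g\varepsilon g^{-1}$ is conjugate to $\varepsilon(\m)$ under $\Lambda_\m^\times$ for every $\m$. In particular it lies in $\Lambda$. Its image and kernel decompose $M$, and they map to $a$ and $b$.
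\end{proof}

To prove necessary conditions, we must move an arbitrary transfer homomorphism from $T(R)$ to $H$.

\begin{lemma}\label{l:test}
Let $\theta\colon T(R)\to D$ be a transfer homomorphism to a Krull monoid. Then there is a homomorphism $\vartheta\colon H\to D$ that maps atoms to atoms.
\end{lemma}

\begin{proof}
We claim that $\theta([M])=\theta([N])$ if $M_\m\cong N_\m$ for all $\m$. Let $\Sigma$ be a finite set of maximal ideals such that each minimal prime lies in one of them. By the Chinese remainder theorem and Nakayama's lemma, some map $N\to M$ is an isomorphism at all ideals in $\Sigma$. It is injective, and its cokernel has finite support disjoint from $\Sigma$. (This is Roiter's lemma.) So for each $n$ there are copies $N_1,\dots,N_n\subseteq M$ of $N$ such that the $M/N_i$ have pairwise disjoint supports.

If $M/N'$ and $M/N''$ have disjoint supports, then
\[
0\to N'\cap N''\to N'\oplus N''\to M\to0
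\]
is exact and splits locally, so it splits. By induction, $N^n\cong M^{n-1}\oplus\bigcap N_i$. Hence $(n-1)\theta([M])\le n\theta([N])$ for all $n$, and therefore $\theta([M])\le\theta([N])$. The claim follows by symmetry.

Now put $\vartheta(b)=\theta([M])$, where $M$ is any lattice with image $b$ that is free outside $S$. This is well defined by the claim. It preserves atoms by Proposition~\ref{p:gamma}.
\end{proof}

\subsection{A Diophantine model}

\begin{proposition}\label{p:model}
Let $S$ be finite. Then $\agg(R)$ is a Krull monoid, and there is a rank-preserving transfer homomorphism $H\to\agg(R)$. If all special ideals are bounded, then $\agg(R)$ is finitely generated. If all multiplicities are at most $2$, then $\agg(R)\cong\agg(\cG_R)$.
\end{proposition}

\begin{proof}
The monoid $\agg(R)$ is cut out of a free monoid by homogeneous linear equations, so it is Krull. In the bounded case there are finitely many variables by Lemma~\ref{l:ext}(4), so it is finitely generated. Send $b$ to $(\rank b,(x_\m))$, where $x_\m(\omega)$ counts the indecomposable summands of $\widehat b_\m$ of rank $\omega$. By Lemma~\ref{l:ext}(1) this map is surjective. A decomposition of the image of $b$ divides the summands of each $\widehat b_\m$ into two groups. Both groups are extended, again by Lemma~\ref{l:ext}(1), and we obtain a decomposition of $b$.

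If all multiplicities are at most $2$, then each $\m\in S$ has two branches, lying over distinct primes $\p$ and $\q$. By (F1) and Lemma~\ref{l:ext}(2), we have $\Omega_\m=\{(1,0),(0,1),(1,1)\}$. So $x_\m$ is determined by $r$ and $x_\m(1,1)$, subject only to $x_\m(1,1)\le\min\{r_\p,r_\q\}$.
\end{proof}

\section{Arithmetic of the models}\label{s:arithmetic}

An $R_\m$-lattice is \defit{split} if it is a direct sum of modules $R_\m/\p R_\m$. It is then determined by its rank, and its summands are split by Lemma~\ref{l:ext}(3). We say that $b\in H$ is \defit{split at} $\m$ if $b_\m$ is split. Let $\ind_\p\in H$ be the atom $\gamma([R/\p])$, and put $\sigma(r)=\sum r_\p\ind_\p$.

Let $\m\in S$, let $X$ be an $R_\m$-lattice, and extend $\rank X$ by zero to $V$. We denote by $\la X\ra\in H$ the element of rank $\rank X$ that has component $X$ at $\m$ and is split elsewhere. The map $X\mapsto\la X\ra$ embeds $T(R_\m)$ in $H$, and its image is closed under summands. In particular, $\la X\ra$ is an atom if $X$ is indecomposable.

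Suppose that $b\in H$ is split at $\m$. Let $b*X$ be the element of rank $\max(\rank b,\rank X)$ whose components are $X$ at $\m$ and $b_\n$ at $\n\ne\m$, each completed to this rank by a split summand. Comparing components gives the exchange relation
\begin{equation}\label{eq:exchange}
b+\la X\ra=(b*X)+\sigma\big(\min(\rank b,\rank X)\big).
\end{equation}
For distinct $\p,\q\in V_\m$, we write $C_\m(\p,\q)$ for the cyclic lattice $R_\m/(\p\cap\q)R_\m$. It has rank $1$ at $\p$ and $\q$, and rank $0$ elsewhere.

\begin{proposition}\label{p:infinite}
If some homomorphism $\vartheta$ from $H$ to a Krull monoid maps atoms to atoms, then $S$ is finite.
\end{proposition}

\begin{proof}
Only finitely many maximal ideals contain two minimal primes. So if $S$ is infinite, there are $\p\in V$ and distinct $\m_1,\m_2,\ldots\in S$ with $V_{\m_i}=\{\p\}$. By Corollary~\ref{c:link}(3), there are indecomposable $R_{\m_i}$-lattices $X_i$ of rank at least $2$. Put $u=\vartheta(\ind_\p)$ and $a_i=\vartheta(\la X_i\ra)$.

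Since $a_i$ is an atom, $2u\not\le a_i$. The support of $u$ is finite. After passing to a subsequence, there is thus a single coordinate $j$ with $a_i(j)\le2u(j)-1$ for all $i$. On the other hand, applying \eqref{eq:exchange} repeatedly shows that $2(N-1)\ind_\p$ is a summand of $\la X_1\ra+\dots+\la X_N\ra$. Hence $2(N-1)u(j)\le N(2u(j)-1)$, that is, $N\le2u(j)$, for all $N$. This is absurd.
\end{proof}

\subsection{Rooted rings}
In this subsection $S$ is finite.

\begin{proposition}\label{p:rooted}
If $R$ is rooted at $\m_0$, then there is a transfer homomorphism from $H$ to $T(R_{\m_0})$ or to $T(R_{\m_0})\times\bN_0$.
\end{proposition}

\begin{proof}
For $\m\in S\setminus\{\m_0\}$, let $\p(\m)$ be its neighbor on the path to $\m_0$. Given $b\in H$, decompose $b_\m$ into indecomposables, and let $\nu_\m(b)$ be the number of summands of rank $0$ at $\p(\m)$. This is well defined and additive in $b$, by Corollary~\ref{c:link}(2) and Lemma~\ref{l:ext}(3). The other summands have rank $1$ at $\p(\m)$. Put $\nu=\sum\nu_\m$ and $\varphi(b)=(b_{\m_0},\nu(b))$.

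Let $b_{\m_0}=X_1\oplus X_2$. We construct a decomposition
\[
b=b_1+b_2+c_1+\dots+c_{\nu(b)}\qquad\text{with }\varphi(b_i)=(X_i,0)\text{ and }\varphi(c_j)=(0,1).
\]
Begin with two pieces having components $X_1$ and $X_2$ at $\m_0$. Treat the other special ideals in order of increasing distance from $\m_0$. Since $\cI_R$ is a tree, when $\m$ is reached, $\p(\m)$ is its only neighbor at which the ranks of the pieces have been fixed. Distribute the summands of $b_\m$ of rank $1$ at $\p(\m)$ among the pieces according to these ranks. Let each of the remaining $\nu_\m(b)$ summands start a new piece, which is zero at everything treated earlier. This gives the decomposition.

The construction yields $b=0$ if $\varphi(b)=0$, and grouping the pieces lifts any decomposition of $\varphi(b)$. Finally $\varphi(\la X\ra)=(X,0)$ for all $X\in T(R_{\m_0})$, and $(0,1)$ is in the image unless $\nu=0$.
\end{proof}

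The converse comes from the observation that an unbounded ideal forces divisibility relations in every finitely generated target, and that these relations spread along $\cI_R$.

\begin{proposition}\label{p:unbounded}
Suppose that some homomorphism $\vartheta$ from $H$ to a finitely generated Krull monoid maps atoms to atoms. If $\m_0\in S$ is unbounded, then $R$ is rooted at $\m_0$.
\end{proposition}

\begin{proof}
Put $u_\p=\vartheta(\ind_\p)$. For $S'\subseteq S$, let $V(S')=\bigcup_{\m\in S'}V_\m$. Call $S'$ \emph{good} if
\begin{equation}\label{eq:good}
\sum_{\p\in V(S')}(\rank_\p b)\,u_\p\le\vartheta(b)\qquad\text{whenever $b$ is split at all ideals in $S'$.}
\end{equation}

We first show that $\{\m_0\}$ is good. It suffices to consider an atom $b$ that is split at $\m_0$. Let $\p\in V_{\m_0}$ with $r=\rank_\p b>0$. By Corollary~\ref{c:link}(1), for each $n$ there is an indecomposable $R_{\m_0}$-lattice $X_n$ with $\rank_\p X_n\ge nr$. Applying \eqref{eq:exchange} to $nb$ and $X_n$ gives
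\[
nr\,u_\p\le n\vartheta(b)+\vartheta(\la X_n\ra).
\]
The last term is one of finitely many atoms, so $ru_\p\le\vartheta(b)$. As $\vartheta(b)$ is an atom, $r=1$ and $\vartheta(b)=u_\p$. If $b$ also had positive rank at some $\q\in V_{\m_0}\setminus\{\p\}$, then \eqref{eq:exchange} with $X=C_{\m_0}(\p,\q)$ would give $\vartheta(\la X\ra)=\vartheta(b*X)+u_\q$. This is impossible, because $\la X\ra$ is an atom. Hence \eqref{eq:good} holds for $b$.

Now let $S'$ be good, and let $\m\in S\setminus S'$ have a neighbor $\p\in V(S')$. For an indecomposable $R_\m$-lattice $X$, apply \eqref{eq:good} to the atom $\la X\ra$. It shows that the ranks of $X$ at the primes in $V(S')$ add up to at most $1$. So $\m$ is thin at $\p$. Taking $X=R_\m$, we see that $V_\m\cap V(S')=\{\p\}$ and $\vartheta(\la R_\m\ra)=u_\p$.

We claim that $S'\cup\{\m\}$ is good. Let $b$ be split at its members. Adding $\ind_\q$ to $b$, for $\q\in V_\m$, adds $u_\q$ to both sides of the desired inequality. So we may assume that $b$ has constant rank $d$ on $V_\m$. Then \eqref{eq:exchange} gives
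\[
\vartheta(b)=\vartheta(b*R_\m^d)+d\sum_{\q\in V_\m\setminus\{\p\}}u_\q .
\]
The element $b*R_\m^d$ has the same rank as $b$ and is split at all ideals in $S'$. Applying \eqref{eq:good} to it proves the claim.

Since $\cI_R$ is connected, we can exhaust $S$ in this way, starting from $\m_0$. Each new ideal has exactly one neighbor among the primes already reached, and it is thin there. Hence $\cI_R$ is a tree and $R$ is rooted at $\m_0$.
\end{proof}

\begin{proposition}\label{p:hf}
If $H$ is half-factorial and $S\ne\emptyset$, then $R$ is rooted at some special ideal.
\end{proposition}

\begin{proof}
Let $\ell\colon H\to\bN_0$ be the length function. Suppose that $\cI_R$ contains a cycle through $k$ primes $\p_i$ and $k$ special ideals $\m_i$, where $\m_i$ joins $\p_i$ to $\p_{i+1}$. Start with $\sum\ind_{\p_i}$, which has length $k$, and apply the operations $*\,C_{\m_i}(\p_i,\p_{i+1})$ in turn. By \eqref{eq:exchange} each lowers the length by $1$. We arrive at a nonzero element of length $0$, a contradiction. So $\cI_R$ is a tree.

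For distinct $\m,\m'\in S$, say that $\m$ is \emph{thick toward} $\m'$ if it is not thin at its neighbor on the path to $\m'$. We claim that $\m$ and $\m'$ cannot be thick toward each other. Suppose they are, and let $\p_1,\dots,\p_k$ be the primes on the path from $\m$ to $\m'$. Choose indecomposable lattices $X$ over $R_\m$ and $X'$ over $R_{\m'}$ with $d=\rank_{\p_1}X\ge2$ and $d'=\rank_{\p_k}X'\ge2$. Gluing along the path as before gives an element $b$ of length $1$ that has rank $1$ at each $\p_i$ and is split at $\m$ and $\m'$. By \eqref{eq:exchange},
\[
\ell\big(((dd'b)*X^{d'})*(X')^{d}\big)\le dd'+(d'-dd')+(d-dd')\le0,
\]
again a contradiction.

Choose $\m_0\in S$ such that as few ideals as possible are thick toward it. Suppose that $\m$ is one of them, and let $\n$ be thick toward $\m$. By the claim, the paths from $\m$ to $\n$ and to $\m_0$ begin with different edges. Thus the path from $\n$ to $\m_0$ passes through $\m$, and $\n$ is thick toward $\m_0$. So strictly fewer ideals are thick toward $\m$ than toward $\m_0$, contrary to our choice. Hence $R$ is rooted at $\m_0$.
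\end{proof}

\subsection{Elasticities}
Let $\cG=(V,E)$ be a connected graph on $n$ vertices, and define $\cP$ and $w$ as in the introduction. We combine the splitting into level sets from \cite[Lemma 4.4]{BS} with one semi-length function for each spanning tree.

\begin{proposition}\label{p:elasticity}
For $a\in\agg(\cG)$ we have $\max\sL(a)=\sum_{v\in V}a(v)-w(a|_E)$. The assertions of Theorem~\ref{t:elasticity} hold with $\agg(\cG)$ in place of $T(R)$.
\end{proposition}

\begin{proof}
For a spanning tree $\cT$, put $\ell_\cT(a)=\sum_{v\in V}a(v)-\la a|_E,\cT\ra$. This function is additive. It is at least $1$ on atoms, since a subgraph on $n'\ge1$ vertices contains at most $n'-1$ edges of $\cT$. Hence $\max\sL(a)\le\ell_\cT(a)$ for every $\cT$.

For $j\ge1$, let $\cG_j$ be the subgraph on which $a\ge j$. Then $a$ is the sum of the indicators of the connected components of all the $\cG_j$. Construct $\cT$ greedily, taking the edges in order of decreasing $a$. Then $\cT$ meets each $\cG_j$ in a maximal forest, so $\cG_j$ has $|V(\cG_j)|-|E(\cT)\cap E(\cG_j)|$ components. Our factorization therefore has length $\ell_\cT(a)$. Thus $\max\sL(a)=\min_\cT\ell_\cT(a)$, which is the first formula.

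Given an atom, replace its subgraph by a spanning tree of that subgraph, and then extend this tree to a spanning tree of $\cG$. The first step only deletes edges, and the second adds as many vertices as edges. So no $\ell_\cT$ decreases. It follows that $\rho_k$ is attained by a sum of $k$ spanning trees, which gives the formula for $\rho_k$. The averages of spanning trees are dense in $\cP$, and $w$ is continuous and positively homogeneous. Hence $\rho=\sup\rho_k/k=n-\min_{x\in\cP}w(x)$.

The coordinates of any $x\in\cP$ add up to $n-1$. Therefore
\[
w(x)\ge\la x,x\ra\ge(n-1)^2/|E|,
\]
and equality holds throughout if and only if $x$ is constant.
\end{proof}

\begin{remark}
The number $\min_{x\in\cP}w(x)$ is the value of the zero-sum game in which both players choose a spanning tree and the payoff is the number of common edges. Bilinear games of this kind are studied in \cite{GGJ}.

If $\cG$ has maximal degree $\Delta\ge1$, then $|E|\le(n-1)\Delta$, and if $\cG$ is simple, then $|E|\le\binom n2$. So our bound implies both bounds $n-(n-1)/\Delta$ and $n-2+2/n$ of \cite[Theorem 4.13]{BS}. By averaging, it is attained for all edge-transitive graphs. For the Petersen graph, for instance, $\rho=23/5$, while the results of \cite{BS} give $11/5\le\rho\le7$ from the degree.
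\end{remark}

\section{From the models back to lattices}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Only finitely many maximal ideals contain two minimal primes, so the condition on multiplicities says that $S$ is finite. It is necessary by Lemma~\ref{l:test} and Proposition~\ref{p:infinite}. The remaining assertions follow from Propositions~\ref{p:gamma} and \ref{p:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Half-factorial monoids are transfer Krull, so in (1) and (2) we may assume that $S$ is finite. For $\m\in S$, the embedding $X\mapsto\la X\ra$ and Proposition~\ref{p:gamma} show that $\rho(T(R_\m))\le\rho(T(R))$. They also show that each indecomposable $R_\m$-lattice has the rank of an indecomposable $R$-lattice. Together with Proposition~\ref{p:model}, this shows that (a) holds if and only if all special ideals are bounded, and that (a) implies finite type.

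(1) Condition (b) implies finite type by Propositions~\ref{p:rooted} and \ref{p:local}. Conversely, suppose that $T(R)$ is of finite type and that (a) fails. Then some $\m\in S$ is unbounded, and $R$ is rooted at $\m$ by Lemma~\ref{l:test} and Proposition~\ref{p:unbounded}. Since $\rho(T(R_\m))$ is finite, Proposition~\ref{p:local} gives $\delta(\m)<\infty$.

(2) If $S=\emptyset$, then $H=\bN_0$. Otherwise combine Propositions~\ref{p:hf}, \ref{p:rooted}, and \ref{p:local}.

(3) The first assertion follows from the definition and the inequality $\delta(\m)\ge|B_\m|-|V_\m|$. For the second, choose a branch that is not alone in its fiber. Apply Proposition~\ref{p:five} to the vector that equals $11n$ there and $10n$ elsewhere. We obtain $\delta(\m)\ge n$ for all large $n$.
\end{proof}

Theorem~\ref{t:elasticity} follows from Theorem~\ref{t:main} and Proposition~\ref{p:elasticity}.

\begin{proof}[Proof of Corollary~\ref{c:main}]
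Part (1) follows from Corollary~\ref{c:link}(3). In (2) we may assume $G\ne1$. The set $S$ is finite. By \cite{Jo} and the Jordan--Zassenhaus theorem, the ranks of the indecomposable $\bZ[G]$-lattices are bounded if and only if $G$ is cyclic of cube-free order.

If $G$ is a $p$-group, then there is just one special ideal $\m$, and $\widehat R_\m=\bZ_p[G]$. The cyclotomic polynomials of $p$-power order are irreducible over $\mathbb Q_p$, so $\delta(\m)=0$.

If distinct primes $p$ and $q$ divide $|G|$, choose characters $\chi$ and $\psi$ of orders $p$ and $q$. The kernels in $\bZ[G]$ of $1$, $\chi$, $\chi\psi$, $\psi$ are joined cyclically by four distinct maximal ideals, which lie alternately over $p$ and $q$. So $\cI_R$ is not a tree. Now apply Theorem~\ref{t:finite}.
\end{proof}

\begin{example}\label{e:sharp}
(1) Let $k$ be a field. Localize $k[x_i^3,x_i^4,x_i^5:i\ge1]$ at the complement of the union of the primes $(x_i^3,x_i^4,x_i^5)$. By Hochster \cite{Ho}, the result is a one-dimensional noetherian domain $R$ whose maximal ideals correspond to these primes. Its local rings have the form $k_i[t^3,t^4,t^5]_{(t^3,t^4,t^5)}$ with fields $k_i$. They all satisfy the Drozd--Roiter conditions. Nevertheless $T(R)$ is not transfer Krull, by Theorem~\ref{t:main}.

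(2) Over the regular two-dimensional domain $A=\mathbb R[x,y,z]/(x^2+y^2+z^2-1)$, the module $P$ of tangent vector fields is indecomposable, and $P\oplus A\cong A^3$. A transfer homomorphism $\theta$ to a cancellative monoid would send the atom $[P]$ to $2\theta([A])$. So $T(A)$ is not transfer Krull.
\end{example}

\begin{example}\label{e:axes}
Let $f\in\mathbb C[t]$ be square-free of degree $e\ge3$, and let $R=\mathbb C+f\,\mathbb C[t]$. The only special ideal is $\m=f\,\mathbb C[t]$, and the completion $(A,\n)$ at $\m$ is that of the $e$ coordinate axes in $\mathbb C^e$. We have $\delta(\m)\ge e-1\ge2$, so $T(R)$ is not half-factorial. For $e\ge5$ its elasticity is infinite, by Theorem~\ref{t:finite}(3) and Proposition~\ref{p:local}.

Let $e=4$, and let $Y$ be an indecomposable $A$-lattice of rank $r$. Put $L=\overline AY$, so that $\n L=\n Y$, and put $d=\mu(Y)$. The inclusion $Y/\n L\subseteq L/\n L=\bigoplus\mathbb C^{r_\beta}$ is a representation of a quiver of type $\widetilde D_4$. It is indecomposable, because idempotent endomorphisms of $L/\n L$ lift to $L$. The Tits form is at most $1$ on indecomposable representations \cite{DR}, that is, $\sum_\beta(r_\beta-d/2)^2\le1$. Hence $\delta(\m)<\infty$. So $T(R)$ is of finite type, although by (F3) there are indecomposable lattices of arbitrarily large rank.
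\end{example}

\begin{remark}\label{r:open}
Lemma~\ref{l:ext}(4) and Theorem~\ref{t:finite}(3) decide whether $\delta(\m)$ is finite, except when $\m$ is unbounded, $\pi$ is not injective, and $\mult(\m)\in\{3,4\}$. In this case our criterion remains a condition on the ranks of indecomposable lattices over $\widehat R_\m$. For complex curves, Example~\ref{e:axes} suggests that it is then equivalent to $\widehat R_\m$ being of tame Cohen--Macaulay type. We have not proved this.
\end{remark}

\end{document}
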